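\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[mathcal]{eucal}

\newtheorem{theo}{{\bfseries Theorem}}[section]
\newtheorem{prop}[theo]{{\bfseries Proposition}}
\newtheorem{lem}[theo]{{\bfseries Lemma}}

\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \A {\mathcal A}
\def \CC {\mathcal C}
\def \G {\mathcal G}
\def \ep {\epsilon}

\numberwithin{equation}{section}

\begin{document}

\title{\bfseries Mixing Dichotomies from Lyapunov Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akin and Wiseman proved that a chain transitive, strong chain transitive or vague transitive system fails to be
mixing in the same sense exactly when it has a nontrivial minimal factor which is, respectively, periodic,
isometric with a Lipschitz factor map, or equicontinuous. We give a short, self-contained proof, valid for all
closed relations on compact metric spaces. A telescoping sum shows that a Lyapunov function for the product
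system is invariant, and its sections then give the factor. This treats the strong chain and vague cases together.
The chain case follows by thickening the relation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,d)$ be a compact metric space. Our dynamical systems are \emph{closed relations} on $X$, that is, nonempty
closed sets $f \subset X \times X$. The main example is a continuous map, identified with its graph.

A \emph{chain} from $x$ to $y$ is a sequence $(a_1,b_1), \dots, (a_n,b_n)$ of elements of $f$, with $n \geq 1$.
Its \emph{jumps} are the numbers
\[
d(x,a_1), \ d(b_1,a_2), \ \dots, \ d(b_{n-1},a_n), \ d(b_n,y).
\]
The largest jump is the \emph{bound} of the chain, and the sum of the jumps is its \emph{length}. We write
$(x,y) \in \CC_d f$ if there are chains from $x$ to $y$ of arbitrarily small bound, and $(x,y) \in \A_d f$ if there
are such chains of arbitrarily small length. The intersection of all closed, transitive relations containing $f$ is
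denoted $\G f$.

Following \cite{AW}, $f$ is \emph{chain transitive}, \emph{strong chain transitive} or \emph{vague transitive}
according as $\CC_d f$, $\A_d f$ or $\G f$ is all of $X \times X$. It is \emph{mixing} in one of these three senses
if the relation
\[
f \times f \ = \ \{ ((a,a'),(b,b')) : (a,b), (a',b') \in f \}
\]
is transitive in that sense, where $X \times X$ carries the maximum metric. A continuous surjection $\pi : X \to Y$
\emph{maps $f$ onto} a map $g : Y \to Y$ if $\pi(b) = g(\pi(a))$ for all $(a,b) \in f$. Such a factor is
\emph{nontrivial} if $Y$ has more than one point.

We give a new proof of the main theorem of Akin and Wiseman \cite[Theorem 1.1]{AW}, in its general form for
relations \cite[Corollary 3.17]{AW}.

\begin{theo}\label{main} Let $f$ be a closed relation on a compact metric space $(X,d)$.
\begin{enumerate}
\item[(a)] A chain transitive $f$ fails to be chain mixing iff some continuous function maps it onto a nontrivial
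periodic orbit.
\item[(b)] A strong chain transitive $f$ fails to be strong chain mixing iff some Lipschitz function maps it onto a
nontrivial minimal, isometric homeomorphism.
\item[(c)] A vague transitive $f$ fails to be vague mixing iff some continuous function maps it onto a nontrivial
minimal, equicontinuous homeomorphism.
\end{enumerate}
\end{theo}

In \cite{AW} the distance between two points of the factor is the cost of joining the pair to the diagonal by
chains for $f \times f$. Several rearrangements of chains are needed to see that this is an invariant pseudo-metric.
Part (a) then uses an ultrametric version of the construction and the classification of zero-dimensional minimal
equicontinuous systems. Part (c) uses the theorem $\G f = \bigcap_d \A_d f$ from \cite{FP} and \cite{AW17}, followed by
the construction of one metric on $X$ for which the vague and strong chain relations of $f \times f$ agree.
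That approach also identifies the maximal factors, which we do not discuss.

The dichotomies need none of these constructions. In cases (b) and (c), failure of mixing gives a nonconstant
function $F$ on $X \times X$ which does not increase under $f \times f$. One telescoping sum, (\ref{sum}) below, shows
that it does not decrease either. The factor is obtained by sending $x$ to its pair of sections
$F(x,\cdot), F(\cdot,x)$. Distance is measured in the sup norm, so the triangle inequality is automatic.
Part (a) is part (b) applied to a thickening of $f$.

The ingredients have earlier sources. The two lemmas of Section \ref{chains} are standard, and we include their proofs.
The device of traversing one loop from two starting points appears in \cite[Lemma 3.1]{AW}. That strong chain
recurrence makes Lipschitz Lyapunov functions invariant is known from \cite{FP} and, for flows, \cite{ABC}.
Forming a factor from the sections of an invariant function on the product is a classical method for ergodic and for
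minimal systems; see \cite[Section 2]{GW}, where the arguments are credited to Katznelson and to McMahon \cite{M}.
Part (a) itself predates \cite{AW}; see \cite{RW} and \cite[Section 7]{AW17}. Our contribution is
Proposition \ref{key}, which makes the method of sections work with neither minimality nor an invariant measure, and
the reduction of all three dichotomies to it.

For completeness, Section \ref{minimal} derives the companion result \cite[Theorem 1.2]{AW} from McMahon's argument.
It is not used in the proof of Theorem \ref{main}.

\begin{theo}\label{weak} For a minimal homeomorphism of a compact metric space, weak mixing and vague mixing are
equivalent. \end{theo}

We fix some notation. For a relation $P$ on $X$ and $A \subset X$, let $P(A)$ be the set of $y$ with $(x,y) \in P$
for some $x \in A$. Let $P(x) = P(\{x\})$ and let $P^{-1}$ be the reversed relation. If $P$ and $A$ are closed, so are
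$P(A)$ and $P^{-1}(A)$, by compactness. The diagonal is denoted $1_X$.

We say that $f$ is \emph{surjective} if $f^{-1}(X) = f(X) = X$, in which case $f \times f$ is surjective too.
Each of the three kinds of transitivity implies surjectivity. Indeed, $f^{-1}(X) \times f(X)$ is a closed, transitive
relation containing $f$, so it contains $\G f$. The first and last jumps of a chain show that it also contains
$\CC_d f$, and hence $\A_d f$.

\vspace{.5cm}

\section{Chains and Lyapunov Functions}\label{chains}

A function $u : X \to \R$ is a \emph{Lyapunov function} for $f$ if $u(b) \leq u(a)$ whenever $(a,b) \in f$.
For a pseudo-metric $\rho$ on $X$, we define $\A_{\rho} f$ by measuring jumps with $\rho$ in place of $d$.

The first criterion goes back to Easton \cite{E} and to Fathi and Pageault \cite{FP}. See also
\cite[Section 4]{AW17} and the survey \cite{BSW}.

\begin{lem}\label{lip} Let $f$ be a surjective closed relation and $\rho$ a pseudo-metric on $X$. Then
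$\A_{\rho} f = X \times X$ iff every $\rho$-Lipschitz Lyapunov function for $f$ is constant. \end{lem}

{\bfseries Proof:} If $u$ is a Lyapunov function with Lipschitz constant $L$, then $u(y) - u(x)$ is at most $L$
times the length of any chain from $x$ to $y$. So $u$ is constant when $\A_{\rho} f = X \times X$.

For the converse, fix $x$ and let $u(y)$ be the infimum of the lengths of chains from $x$ to $y$. Moving $y$ affects
only the last jump, so $u$ is $\rho$-Lipschitz. Appending $(a,b) \in f$ to a chain from $x$ to $a$ gives a chain from
$x$ to $b$ of equal length, so $u$ is a Lyapunov function. Thus $u$ is constant. It vanishes on the nonempty set
$f(x)$, and therefore everywhere.

$\Box$ \vspace{.5cm}

The second criterion belongs to Auslander's theory of generalized recurrence \cite{Au}; see also
\cite[Chapter 2]{A93}. The proof is Nachbin's ordered version of Urysohn's Lemma \cite{N}.

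\begin{lem}\label{cont} Let $f$ be a surjective closed relation on $X$. Then $\G f = X \times X$ iff every continuous
Lyapunov function for $f$ is constant. \end{lem}

{\bfseries Proof:} For a continuous Lyapunov function $u$, the relation $\{ (x,y) : u(y) \leq u(x) \}$ is closed
and transitive and contains $f$. So $u$ is constant when $\G f = X \times X$.

Now suppose $(x,y) \notin \G f$. The relation $P = \G f \cup 1_X$ is closed and transitive. Call a set $A$ a
\emph{trap} if it is closed and $P(A) \subset A$. If a trap $A$ lies in an open set $U$, then there is a trap $B$ with
$A \subset B^{\circ} \subset B \subset U$. Indeed, $A$ misses the closed set $P^{-1}(X \setminus U)$, so some closed
neighborhood $K$ of $A$ also misses it, and we take $B = P(K)$.

Apply this to the nonempty trap $A_0 = \G f(x)$ and $U = X \setminus \{ y \}$ to get a trap $A_1$. Repeated insertion
gives traps $A_r$, for dyadic $r \in [0,1]$, with $A_r \subset A_s^{\circ}$ when $r < s$. As in Urysohn's Lemma,
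\[
u(z) \ = \ \inf \, ( \{ r : z \in A_r \} \cup \{ 1 \} )
\]
is continuous. It is a Lyapunov function because $f(A_r) \subset A_r$ for all $r$. It equals $0$ on $A_0$ and $1$
at $y$.

$\Box$ \vspace{.5cm}

\section{Mixing}

For a continuous function $F : X \times X \to \R$, put
\begin{equation}\label{rho}
\rho_F(x,y) \ = \ \max_{z \in X} \ \max \{ |F(x,z) - F(y,z)|, \ |F(z,x) - F(z,y)| \}.
\end{equation}
This is a pseudo-metric, and it is continuous because $F$ is uniformly continuous. If $F$ has Lipschitz constant $L$,
then $\rho_F \leq L d$. Changing one variable at a time gives
\begin{equation}\label{est}
|F(x,x') - F(y,y')| \ \leq \ \rho_F(x,y) + \rho_F(x',y').
\end{equation}
Identifying points at $\rho_F$ distance zero yields a compact metric space $Y_F$, with the metric induced by $\rho_F$,
and a continuous surjection $\pi_F : X \to Y_F$.

\begin{prop}\label{key} Let $f$ be a surjective closed relation on $X$, and let $F$ be a nonconstant, continuous
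Lyapunov function for $f \times f$. If $\A_{\rho_F} f = X \times X$, then $\pi_F$ maps $f$ onto a nontrivial minimal,
isometric homeomorphism of $Y_F$. \end{prop}

{\bfseries Proof:} We drop the subscript $F$. We first show that $F$ is invariant:
\begin{equation}\label{inv}
(a,b), (a',b') \in f \quad \Longrightarrow \quad F(a,a') = F(b,b').
\end{equation}
Given $\ep > 0$, form a loop from the pair $(a,b)$, a chain from $b$ to $a'$, the pair $(a',b')$, and a chain from
$b'$ to $a$, where both chains have $\rho$-length less than $\ep$. This gives pairs $(a_i,b_i) \in f$, indexed by
$i \in \Z/N\Z$ for some $N$, and an index $k$, such that
\[
(a_0,b_0) = (a,b), \qquad (a_k,b_k) = (a',b'), \qquad \sum_i \rho(b_i,a_{i+1}) < 2 \ep.
\]
Send two points around the loop, $k$ steps apart. Each difference $F(a_i,a_{i+k}) - F(b_i,b_{i+k})$ is nonnegative.
Shifting the index in the first terms and using (\ref{est}), we get
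\begin{equation}\label{sum}
\begin{split}
0 \ \leq \ F(a,a') - F(b,b') \ &\leq \ \sum_i \, [ F(a_i,a_{i+k}) - F(b_i,b_{i+k}) ] \\
&= \ \sum_i \, [ F(a_{i+1},a_{i+k+1}) - F(b_i,b_{i+k}) ] \\
&\leq \ 2 \sum_i \rho(b_i,a_{i+1}) \ < \ 4 \ep.
\end{split}
\end{equation}
This proves (\ref{inv}).

Consequently, for $(a,b), (a',b'), (z,w) \in f$,
\[
F(a,z) - F(a',z) \ = \ F(b,w) - F(b',w),
\]
and likewise with the two variables of $F$ exchanged. As $(z,w)$ runs over the surjective relation $f$, each of $z$
and $w$ runs over all of $X$. Hence $\rho(a,a') = \rho(b,b')$. So the rule $g(\pi(a)) = \pi(b)$ for $(a,b) \in f$ is
well defined and preserves distances. Since $f$ is surjective, $g$ is an isometry of $Y$ onto $Y$. Since $F$ is not
constant, (\ref{est}) shows that $Y$ has more than one point.

Finally, let $O$ be any forward orbit of $g$. As $g$ is an isometry with $g(O) \subset O$, the distance from $\pi(x)$
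to $O$ is a $\rho$-Lipschitz Lyapunov function for $f$. It vanishes somewhere, so by Lemma \ref{lip} it vanishes
everywhere. Thus $O$ is dense, and $g$ is minimal.

$\Box$ \vspace{.5cm}

{\bfseries Proof of Theorem \ref{main}:} Recall that in all three cases $f$ and $f \times f$ are surjective.

(b): If $f$ is not strong chain mixing, Lemma \ref{lip} gives a nonconstant Lipschitz Lyapunov function $F$ for
$f \times f$. Then $\rho_F \leq L d$ for some $L$, so $\pi_F$ is Lipschitz and
$\A_{\rho_F} f \supset \A_d f = X \times X$. Proposition \ref{key} gives the factor.

Conversely, if a Lipschitz $\pi$ maps $f$ onto an isometry of a nontrivial space $(Y,d_Y)$, then $d_Y(\pi(x),\pi(y))$
is a nonconstant Lipschitz Lyapunov function for $f \times f$. Lemma \ref{lip} rules out strong chain mixing.

\vspace{.2cm}

(c): If $f$ is not vague mixing, Lemma \ref{cont} gives a nonconstant continuous Lyapunov function $F$ for
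$f \times f$. Every $\rho_F$-Lipschitz Lyapunov function for $f$ is continuous, and hence constant by
Lemma \ref{cont}. So $\A_{\rho_F} f = X \times X$ by Lemma \ref{lip}. Proposition \ref{key} gives the factor, which is
equicontinuous because it is isometric.

Conversely, if $\pi$ maps $f$ onto an equicontinuous $g$ on a nontrivial space $(Y,d_Y)$, then
$\sup_{n \geq 0} d_Y(g^n(\pi(x)),g^n(\pi(y)))$ is a nonconstant continuous Lyapunov function for $f \times f$.
Lemma \ref{cont} rules out vague mixing.

\vspace{.2cm}

(a): For $\ep > 0$, consider the closed relation
\[
f_{\ep} \ = \ \{ (a,c) : d(b,c) \leq \ep \text{ for some } b \in f(a) \} \ \supset \ f.
\]
Let $(a_1,b_1), \dots, (a_n,b_n)$ be a chain for $f$ from $x$ to $y$ with bound less than $\delta \leq \ep$, and put
$a_{n+1} = y$. The pairs $(a_i,a_{i+1})$ form a chain for $f_{\ep}$ from $x$ to $y$ of length $d(x,a_1) < \delta$.
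Hence $f_{\ep}$ is strong chain transitive.

A chain for $f_{\ep} \times f_{\ep}$ of length less than $\ep$ can be turned into a chain for $f \times f$ of bound
less than $2\ep$, between the same points, by moving the second entry of each of its pairs by at most $\ep$.
So if $f$ is not chain mixing, then some $f_{\ep}$ is not strong chain mixing. By (b), some $\pi : X \to Y$ maps
this $f_{\ep}$, and therefore $f$, onto a nontrivial minimal homeomorphism $g$. If $d(b,c) \leq \ep$, choose $a$ with
$(a,b) \in f$. Both $(a,b)$ and $(a,c)$ lie in $f_{\ep}$, so $\pi(b) = g(\pi(a)) = \pi(c)$. Thus $\pi$ is locally
constant and $Y$ is finite. Being minimal, $Y$ is a single periodic orbit.

Conversely, suppose $\pi$ maps $f$ onto a nontrivial periodic orbit. Distinct fibers of $\pi$ are then at least some
$\delta > 0$ apart. A chain for $f \times f$ of bound less than $\delta$ cannot leave the nonempty, proper subset
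$\{ (x,y) : \pi(x) = \pi(y) \}$ of $X \times X$. So $f$ is not chain mixing.

$\Box$ \vspace{.5cm}

\section{Weak Mixing for Minimal Homeomorphisms}\label{minimal}

A homeomorphism $f$ is \emph{weak mixing} if $f \times f$ is topologically transitive, that is, if
$\bigcup_{n \geq 1} (f \times f)^n(W)$ is dense for every nonempty open $W \subset X \times X$. In \cite{AW},
Theorem \ref{weak} is deduced from the transitivity of the regional proximality relation. That result can be avoided by
using McMahon's argument \cite{M}, in the form due to Blanchard, Host and Maass \cite{BHM} and presented in
\cite[Theorem 2.3]{GW}.

\vspace{.3cm}

{\bfseries Proof of Theorem \ref{weak}:} If $f$ is weak mixing, the graphs of the positive iterates of $f \times f$
have dense union. The closed relation $\G (f \times f)$ contains them, so $f$ is vague mixing.

Now let $f$ be vague mixing, let $W$ be nonempty and open, and let $E$ be the closure of
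$\bigcup_{n \geq 1} (f \times f)^n(W)$. It contains a product $U \times V$ of nonempty open sets. Choose an invariant
Borel probability measure $\mu$ on $X$. By minimality it has full support.

Since $E$ is compact, any open set containing $E(x)$ contains $E(y)$ for all $y$ near $x$. By regularity of $\mu$,
\begin{equation}\label{usc}
\mu(E(y) \setminus E(x)) \to 0 \quad \text{as } y \to x.
\end{equation}
So $x \mapsto \mu(E(x))$ is upper semicontinuous. It does not decrease along orbits, because
$f(E(x)) \subset E(f(x))$. The set where it attains its maximum is therefore nonempty, closed and forward invariant,
and so is all of $X$.

Thus all the sets $E(x)$ have the same measure, and $f(E(x)) = E(f(x))$ up to a null set. The pseudo-metric
\[
\sigma(x,y) \ = \ \mu(E(x) \bigtriangleup E(y)) \ = \ 2 \mu(E(y) \setminus E(x))
\]
is then $f \times f$ invariant, and it is continuous by (\ref{usc}). By Lemma \ref{cont} it is constant, and hence zero.

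Take $x \in U$, so that $V \subset E(x)$. For every $y$, the open set $V \setminus E(y)$ has measure at most
$\sigma(x,y) = 0$, and so is empty. Hence $E$ contains $X \times V$, and with it $X \times f^n(V)$ for all $n \geq 0$.
By minimality these sets have dense union, so $E = X \times X$.

$\Box$ \vspace{.5cm}

Together with Theorem \ref{main}(c), this recovers the theorem of Keynes and Robertson \cite{KR} and of Petersen
\cite{Pe}: a minimal homeomorphism is weak mixing iff it has no nontrivial equicontinuous factor.

\vspace{.5cm}

\end{document}
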